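\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\capa}{cap}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{The $L^p$ Dirichlet Problem for $\Delta^\ell$ on Lipschitz Domains of Dimension $d\ge 2\ell+4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent For the equation $\Delta^\ell u=0$, the $L^p$ Dirichlet problem is known to be solvable for $2\le p\le \frac{2\ell}{\ell-1}$ on every Lipschitz domain of dimension $d\le 2\ell+2$. We prove that for all large $\ell$ this fails already when $d=2\ell+4$, and in each higher dimension. For such $\ell$, only the dimension $2\ell+3$ is left undecided. We obtain corresponding results for the $L^p$ regularity problem and for $W^{\ell,p}$ estimates.
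\end{abstract}

\section{Introduction}

Fix an integer $\ell\ge2$ and write $\cL=(-\Delta)^\ell$. Given a bounded Lipschitz domain $\Omega\subset\R^d$, we are concerned with the problem
\begin{equation}\label{DP}
\left\{\begin{array}{ll}
\cL u=0&\text{ in }\Omega,\\
D^\gamma u=D^\gamma g&\text{ on }\partial\Omega\ \text{ for }|\gamma|\le\ell-1,
\end{array}\right.
\end{equation}
where boundary values are nontangential limits. Let $(w)^*$ be the nontangential maximal function of $w$, and let $\|\cdot\|_p$ be the norm of $L^p(\partial\Omega)$. We follow the terminology of Kilty and Shen \cite{KS}. Unique solvability of the $L^p$ Dirichlet problem means existence and uniqueness in the class $(\nabla^{\ell-1}u)^*\in L^p(\partial\Omega)$, together with the estimate
$$\|(\nabla^{\ell-1}u)^*\|_p\le C\|\nabla^{\ell-1}g\|_p .$$
For the $L^p$ regularity problem the class is $(\nabla^{\ell}u)^*\in L^p(\partial\Omega)$, and the estimate is
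$$\|(\nabla^{\ell}u)^*\|_p\le C\|\nabla_{\rm tan}\nabla^{\ell-1}g\|_p .$$
In each case the data range over the corresponding completion of $C_0^\infty(\R^d)$.

Both problems are uniquely solvable for $p$ near $2$ \cite{DKV,V,PV2}. If $d=2$ or $3$, the Dirichlet problem is solvable for all $p\ge2$ \cite{PV1,PV3}. For $d\ge4$, Shen \cite{S1} proved solvability for $2\le p\le\frac{2(d-1)}{d-3}$, which is sharp when $d\le 2\ell+1$. For every $d\ge2\ell+1$, complements of thin cones show that no exponent larger than
$$p_\ell=\frac{2\ell}{\ell-1}$$
works in all Lipschitz domains (Pipher and Verchota \cite{PV1,PV3}). Shen \cite{S2} showed that $p_\ell$ is the sharp exponent for $d=2\ell+1$ and $d=2\ell+2$, and also for $\ell=2$, $d=7$. The case $\ell\ge3$, $d\ge2\ell+3$ is stated as an open problem in \cite{S2}, and again in \cite{G}.

We show that for large $\ell$, Shen's theorem cannot be extended by more than one dimension.

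\begin{thm}\label{main}
There is an integer $\ell_0$ with the following property. If $\ell\ge\ell_0$ and $d\ge2\ell+4$, then there exist a bounded Lipschitz domain $\Omega\subset\R^d$ with connected boundary and an exponent $2<p<p_\ell$ such that
\begin{enumerate}
\item for some $g\in C_0^\infty(\R^d)$, problem (\ref{DP}) has no solution with $(\nabla^{\ell-1}u)^*\in L^p(\partial\Omega)$;
\item the $L^{p'}$ regularity problem in $\Omega$ is not uniquely solvable.
\end{enumerate}
\end{thm}

For the inhomogeneous equation, Geng \cite{G} proved that $W^{\ell,p}$ estimates hold up to the sharp exponent $2+\frac1\ell$ when $d=2\ell+1$ or $2\ell+2$. This range also breaks down in dimension $2\ell+4$.

\begin{thm}\label{sobolev}
Let $\ell\ge\ell_0$ and $d\ge2\ell+4$. There exist a bounded Lipschitz domain $\Omega\subset\R^d$, an exponent $2<p<2+\frac1\ell$ and $u\in H_0^\ell(\Omega)$ such that $\cL u\in C^\infty(\overline\Omega)$ and $u\notin W^{\ell,p}(\Omega)$.
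\end{thm}

Both theorems come from a condition on monotone families of potentials in one dimension less. Put
$$k=d-1,\qquad\beta=k-2\ell,\qquad x=(x',t)\in\R^k\times\R,$$
and assume that $\beta\ge2$. For $n=k,d$, let $\Gamma_n(x)=c_n|x|^{2\ell-n}$, $c_n>0$, be the fundamental solution of $\cL$ in $\R^n$. By a \emph{density} we mean a bounded measurable function $W\ge0$ with compact support in $\R^d$. We associate with it the potentials
\begin{equation}\label{defV}
V(x',t)=\int_t^\infty W(x',s)\,ds,\qquad V_0(x')=\int_{-\infty}^\infty W(x',s)\,ds,
\end{equation}
and the bounded solutions $U_t$ of
\begin{equation}\label{slice}
U_t+\Gamma_k*\big(V(\cdot,t)U_t\big)=1\quad\text{ in }\R^k .
\end{equation}
Let
\begin{equation}\label{defc}
c(V_0)=\inf_{v\in C_0^\infty(\R^k)}\int_{\R^k}\big\{|\nabla^\ell v|^2+V_0(1-v)^2\big\}\,dx'
\end{equation}
and
$$J_q(W)=\int_{\R^d}|U_t(x')|^q\,W(x',t)\,dx-c(V_0).$$
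Differentiating $c(V(\cdot,t))$ in $t$ shows that $J_2(W)=0$, which is a form of the Rellich identity. What matters is the sign of $J_q$ for $q>2$.

\begin{thm}\label{criterion}
Let $\ell\ge2$ and $d\ge2\ell+3$, and suppose that $J_q(W)>0$ for some density $W$ on $\R^d$. If $q=p_\ell$, the conclusions of Theorem \ref{main} hold for this $\ell$ and $d$. If $q=2+\frac1\ell$, the conclusion of Theorem \ref{sobolev} holds.
\end{thm}

\begin{thm}\label{existence}
There is an integer $\ell_0$ such that for all $\ell\ge\ell_0$, $d\ge2\ell+4$ and $q>2$, some density $W$ on $\R^d$ satisfies $J_q(W)>0$.
\end{thm}

Theorems \ref{main} and \ref{sobolev} follow at once from these two statements.

To prove Theorem \ref{criterion}, we replace $V$ by a large number of thin vertical spikes, each a small copy of the whole configuration. The resulting solution is singular on a Cantor set. In Theorem \ref{existence} the density is concentrated near roughly $N$ spheres, which are switched on one at a time. We arrange the spheres so that Gaussian elimination for their interaction matrix exhibits the logarithmic growth of triangular truncation. Roughly speaking, this moves a fixed fraction of the measure $U_t^2W\,dx$ onto spheres of radius $N^{-1/2}$. The capacities of those spheres add up to about $N^{1-\beta/2}$, so $|U_t|$ must be large on them if $\beta>2$. This is the source of the condition $d\ge2\ell+4$.

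The closest earlier counterexample that we know is due to Li \cite{Li}. For $\ell\ge3$ and $d\ge2\ell+3$, Li uses the fact that the equilibrium potential of a sphere exceeds $2$ at the center. Iterating over scales gives a solution which is unbounded at a boundary point of a perforated, non-Lipschitz domain. Several of our tools are classical. Section 3 uses the oscillating test functions of Cioranescu and Murat \cite{CM}. Section 7 uses the half-plane factorization of Helson and Lowdenslager \cite{HL} and the bound for triangular truncation of Kwapie\'n and Pe\l czy\'nski \cite{KP}; for its relation to the Cholesky factorization, see \cite{EM}. Deciding the behavior of a self-similar construction by the sign of a logarithmic average is an idea familiar from Wolff \cite{W}.

Our results do not identify the sharp exponent for $d\ge2\ell+4$, and we have not computed $\ell_0$. In particular, we do not settle the biharmonic case. The dimension $d=2\ell+3$ is not settled either. There $k=2\ell+2$, and capacitary potentials in $\R^k$ lie between $0$ and $2$ by a theorem of Maz'ya \cite{M}. So we do not expect Theorem \ref{criterion} to apply.

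Section 2 contains two auxiliary estimates. The domain is constructed in Sections 3 and 4, and Theorem \ref{criterion} is deduced in Section 5. Theorem \ref{existence} is proved in Sections 6 and 7.

We write $\cE(u,v)=\int\nabla^\ell u\cdot\nabla^\ell v$, where $\nabla^\ell u$ is the full tensor of derivatives of order $\ell$, and $[v]_B=\big(|B|^{-1}\int_B|v|^2\big)^{1/2}$. The \emph{variational solution} in $\Omega$ with data $g$ is the function $u\in g+H_0^\ell(\Omega)$ with $\cL u=0$. We assume $\beta\ge2$ throughout.

\section{Two preliminary estimates}

\begin{lemma}\label{resolvent}
Suppose that $0\le V\le M$ on $\R^d$ and that $V=0$ for $|x'|>R$.
\begin{enumerate}
\item For $f\in L^\infty(\R^d)$, the equation $U+\Gamma_d*(VU)=f$ has a unique bounded solution, and $\sup|U|\le C\sup|f|$. The same holds in $\R^k$, with $\Gamma_k$ and $V(\cdot,t)$.
\item Suppose also that $|V(x',t)-V(x',s)|\le M|t-s|$. Let $U_t$ solve (\ref{slice}), and let $U^T$ be the solution in $\R^d$ for $f=1$ and the potential $V(x',t/T)$. Then
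$$|U^T(x',t)-U_{t/T}(x')|\le C/T .$$
\end{enumerate}
The constants depend only on $d$, $\ell$, $M$ and $R$.
\end{lemma}

\begin{proof}
Since $\Gamma_d(x)=c_d|x|^{-\beta-1}$ and $\beta\ge2$,
\begin{equation}\label{schur}
\sup_{x\in\R^d}\int_{|y'|\le R}\Gamma_d(x-y)\big(1+|x_d-y_d|\big)\,dy<\infty .
\end{equation}
Hence $G=V^{1/2}\Gamma_dV^{1/2}$ is a bounded operator on $L^2(\{|x'|\le R\})$. It is nonnegative, as one sees by taking Fourier transforms.

Let $w(x)=(1+\ep|x_d-t_0|)^{-1}$. Then $|w(x)/w(y)-1|\le\ep|x_d-y_d|$, so (\ref{schur}) and Schur's test give $\|wGw^{-1}-G\|\le\frac12$ for a fixed small $\ep$. Thus $I+G$ is invertible on $L^2(w^2dx)$, with inverse of norm at most $2$. This space does not depend on $t_0$, and it contains the bounded functions on the cylinder. Uniqueness follows.

For existence, take $h=(I+G)^{-1}(V^{1/2}f)$ and $U=f-\Gamma_d*(V^{1/2}h)$, so that $V^{1/2}U=h$. Varying $t_0$, we find that the $L^2$ norm of $VU$ on each unit ball is at most $C\sup|f|$. By Young's inequality, the equation improves such a uniformly local $L^r$ bound to an $L^s$ bound whenever $0\le\frac1r-\frac1s<\frac{2\ell}d$. Finitely many steps give the $L^\infty$ bound. In $\R^k$ the proof is the same, with no weight.

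By part (1), the map $t\mapsto U_t$ is bounded and Lipschitz with values in $L^\infty(\R^k)$. The same is then true of $t\mapsto V(\cdot,t)U_t$. Since $\int\Gamma_d(x',s)\,ds=\Gamma_k(x')$, (\ref{schur}) shows that $U_{t/T}(x')$ solves the equation for $U^T$ with right-hand side $1+O(1/T)$. Part (2) now follows from part (1).
\end{proof}

Let $\dot H^\ell(\R^k)$ be the completion of $C_0^\infty(\R^k)$ with respect to $\cE$. If $u+\Gamma_k*(V_0u)=1$, then $1-u$ is the minimizer for (\ref{defc}) in $\dot H^\ell(\R^k)$, and
\begin{equation}\label{charge}
c(V_0)=\int_{\R^k}V_0\,u\,dx' .
\end{equation}

Let $O$ be open and $K$ closed. We write $u\in\cN(O,K)$ if $\cL u=0$ in $O\setminus K$ and $\varphi u\in H_0^\ell(O\setminus K)$ for every $\varphi\in C_0^\infty(O)$. Such functions are taken to be zero on $K$. The usual proof of Caccioppoli's inequality gives
\begin{equation}\label{cacc}
\|u\|_{H^\ell(O')}\le C\|u\|_{L^2(O)}\quad\text{ for }O'\subset\subset O,
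\end{equation}
with $C$ independent of $K$. The next lemma says that a thin obstacle has little effect on $u$ at large scales.

\begin{lemma}\label{thin}
Let $y=(0,t_0)$. Suppose that $v\in\cN(B(y,S),K)$ and $K\cap B(y,S)\subset\{|x'|\le R\}$. Then for $A\in\R$ and $1\le s\le S$,
$$[v-A]_{B(y,s)}\le C\big\{[v-A]_{B(y,S)}+|A|\,s^{-\tau}\big\},$$
where $\tau=\frac{\beta\ell}{2d}$ and $C$ depends only on $d$, $\ell$ and $R$.
\end{lemma}

\begin{proof}
Write $B_s=B(y,s)$. We first find $h$ such that $\cL h=0$ in $B_{s/2}$ and
\begin{equation}\label{approx}
[v-h]_{B_{s/2}}\le Cs^{-\tau}[v]_{B_s}.
\end{equation}
Rescale $B_s$ to $B_1$ and normalize $[v]_{B_1}=1$. The obstacle now lies in $\{|x'|\le\delta\}$, where $\delta=R/s$. We may assume $\delta<1$, since otherwise $h=0$ works.

Let $F=\zeta\cL v$, where $\zeta\in C_0^\infty(B_{3/4})$ equals $1$ on $B_{1/2}$. By (\ref{cacc}), $\|F\|_{H^{-\ell}}\le C$. As $F$ is supported in $\{|x'|\le\delta\}$, a test function may be cut off at scale $\delta$ in $x'$. This gives
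$$|\langle F,\varphi\rangle|\le C\delta^{\frac k2-\ell}\|\varphi\|_{C^\ell}.$$
So $\|F\|_{H^{-\ell-d}}\le C\delta^{\beta/2}$, and $\|F\|_{H^{-2\ell}}\le C\delta^\tau$ by interpolation. Then $h=v-\Gamma_d*F$ satisfies (\ref{approx}).

Let $a(s)$ be the mean of $v$ on $B_s$, $\omega(s)=[v-a(s)]_{B_s}$ and $m(s)=[v-A]_{B_s}$. By (\ref{approx}) and the interior gradient estimate for $h$, there is a fixed $\theta\in(0,\frac14)$ such that
$$\omega(\theta s)\le\tfrac12\omega(s)+Cs^{-\tau}\big(m(s)+|A|\big),\qquad|a(\theta s)-a(s)|\le C\omega(s).$$
Summing along $s_j=\theta^jS$, we get
$$\max_{j\le J}m(s_j)\le Cm(S)+Cs_J^{-\tau}\Big(\max_{j\le J}m(s_j)+|A|\Big).$$
The maximum on the right can be absorbed as long as $s_J$ exceeds a fixed constant. Every $s\in[1,S]$ is at most, and comparable to, either $S$ or one of these $s_J$. The lemma follows.
\end{proof}

\section{Construction of the domain, part I}

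In this section we associate with a density a sequence of self-similar Lipschitz graphs, and we identify the limiting equation.

Fix a density $W\ne0$ supported in $B(0,R/2)$. Let $V$ and $V_0$ be given by (\ref{defV}), and let $c_0=c(V_0)>0$. Let $U$ be the bounded solution of
\begin{equation}\label{defU}
U+\Gamma_d*(VU)=1 .
\end{equation}
By interior regularity, $U\in C^{2\ell-1}(\R^d)$.

For each large $N$ we choose points $a_i=(z_i,h_i)\in B(0,R)$, $1\le i\le N$, such that
\begin{equation}\label{points}
|z_i-z_j|\ge4r\ \text{ for }i\ne j,\qquad c_0\,\rho^\beta\sum_i\delta_{a_i}\to W\,dx\ \text{ weakly as }N\to\infty .
\end{equation}
Here $r=cN^{-1/k}$ with a small constant $c$, and $\rho^\beta=(c_0N)^{-1}\int W$. Note that $\rho/r\to0$, since $\beta<k$.

To find such points, divide $\R^d$ into cubes of side $\delta$ and allot points to the cubes in proportion to $W$. A vertical column of cubes receives at most $CN\delta^k$ points. Their projections can therefore be taken to be distinct points of $4r\mathbb Z^k$ in the base of the column. Finally, let $\delta\to0$ slowly as $N\to\infty$.

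Put $S_i(x)=a_i+\rho x$. Let $E\subset\overline{B(0,2R)}$ be the nonempty compact set with $E=\bigcup_iS_i(E)$, and let $E'$ be its projection to $\R^k$. Define
$$K_N=\{t\le\psi(x')\},\qquad\psi(x')=\max_{y\in E}\big(y_d-M_N|x'-y'|\big),$$
where $M_N$ is a large number to be fixed in (\ref{slope}). The set $K_N$ is a union of translates of one cone, so
\begin{equation}\label{selfsim}
K_N=\bigcup_iS_i(K_N).
\end{equation}
Let $Z=\{|x'|<4R,\ |t|<4R\}$ and
$$\Omega_N=Z\setminus K_N=\big\{|x'|<4R,\ \max(\psi(x'),-4R)<t<4R\big\}.$$
We have $\psi\le2R$ everywhere, and $\psi<-4R$ for $|x'|\ge3R$. Hence $\Omega_N$ is a bounded Lipschitz domain with connected boundary.

\begin{thm}\label{homog}
The following hold as $N\to\infty$.
\begin{enumerate}
\item Let $O$ be a bounded open set and $u_N\in\cN(O,K_N)$. If a subsequence of $u_N$ converges weakly in $L^2(O)$ to $u$, then $\cL u+Vu=0$ in $O$.
\item There are $g_N\in C_0^\infty(\R^d)$ such that the variational solutions $u_N$ in $\Omega_N$ with data $g_N$ belong to $\cN(Z,K_N)$ and converge to $U$ in $L^2(Z)$.
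\end{enumerate}
\end{thm}

We begin with the test functions. Let $B'=\{x'\in\R^k:|x'|\le2R\}$. For a compact set $F\subset B'$, put
$$\capa F=\inf\big\{\cE(P,P):\ P\in C_0^\infty(\R^k),\ P=1\text{ near }F\big\},$$
and let $P\in\dot H^\ell(\R^k)$ be the limit of a minimizing sequence. The distribution $\cL P$ is supported on $F$, is bounded in $H^{-\ell}$, and has total mass $\capa F$. Since $P=\Gamma_k*\cL P$,
$$|\nabla^jP(y)|\le C_j|y|^{-\beta-j}\quad\text{ for }|y|\ge4R .$$
Take $\chi\in C_0^\infty(\{|y|<1\})$ with $\chi=1$ for $|y|\le\frac12$, and set
$$Q_i(x')=\chi\Big(\frac{x'-z_i}r\Big)P\Big(\frac{x'-z_i}\rho\Big).$$
These functions have disjoint supports. Moreover, $\cE(Q_i,Q_i)\le C\rho^\beta$ and $\|Q_i\|_{L^1}\le C\rho^\beta r^{2\ell}$. So $\sum Q_i$ is bounded in $H^\ell$ and tends to zero in $L^1$. By compact embedding,
\begin{equation}\label{Qnorm}
\sum_i\|\nabla^\ell Q_i\|_{L^2}^2\le C,\qquad\sum_i\|Q_i\|_{H^{\ell-1}}^2\to0,
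\end{equation}
uniformly in $F$. Also,
\begin{equation}\label{LQ}
\cL Q_i=\sigma_i-\nu_i,\qquad|\nu_i|\le C\rho^\beta r^{-k}\le C,\qquad\int\nu_i=\rho^\beta\capa F,
\end{equation}
where the distribution $\sigma_i$ is supported on $z_i+\rho F$ and the function $\nu_i$ is supported in $\{|x'-z_i|<r\}$.

We shall use the following consequence of Leibniz' rule and compact embedding. If $u_N\to u$ and $Q_N\to0$ weakly in $H^\ell$ near the support of $\varphi\in C_0^\infty$, then
\begin{equation}\label{commute}
\cE(u_N,\varphi Q_N)-\cE(\varphi u_N,Q_N)\to0 .
\end{equation}

\begin{lemma}\label{caplimit}
As $N\to\infty$, $\capa E'\to c_0$.
\end{lemma}

\begin{proof}
Write $\cS F=\bigcup_i(z_i+\rho F)\subset B'$ and $\Phi(b)=c(bV_0/c_0)$. We claim that for compact sets $F_N\subset B'$, along any subsequence,
\begin{equation}\label{renorm}
\capa F_N\to b\quad\text{ implies }\quad\capa\cS F_N\to\Phi(b).
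\end{equation}
Let $P_N$ be the potential of $\cS F_N$, and let $u_N=1-P_N$. We may assume that $P_N\to1-u$ weakly in $\dot H^\ell$. Form $Q=\sum Q_i$ from $F_N$. For $\varphi\in C_0^\infty(\R^k)$, both $\varphi(1-Q)$ and $\varphi u_N$ lie in $H_0^\ell(\R^k\setminus\cS F_N)$. Hence, by (\ref{commute}) and (\ref{LQ}),
$$\cE(u_N,\varphi)=\cE(u_N,\varphi Q)=\cE(\varphi u_N,Q)+o(1)=-\int\varphi u_N\sum_i\nu_i+o(1).$$
By (\ref{points}) and (\ref{LQ}), $\sum\nu_i\to bV_0/c_0$ weak-$*$ in $L^\infty$. So $\cL u+(b/c_0)V_0u=0$, and $1-u$ is the minimizer for $\Phi(b)$. If $\varphi=1$ near $B'$, then $\capa\cS F_N=\cE(P_N,\varphi)$. This tends to $(b/c_0)\int V_0u$, and (\ref{renorm}) follows from (\ref{charge}).

The function $\Phi$ is nondecreasing and $\Phi(c_0)=c_0$. The quotient
$$\frac{\Phi(b)}b=\min_v\Big\{\frac1b\,\cE(v,v)+\frac1{c_0}\int V_0(1-v)^2\Big\}$$
is strictly decreasing, because the minimizer is not zero. So $c_0$ is the only positive fixed point of $\Phi$, and $\Phi(b)>b$ for $0<b<c_0$.

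Fix such a $b$ with $b\le\capa B'$. By (\ref{renorm}), for large $N$ the inequality $\capa F\ge b$ implies $\capa\cS F\ge b$. The sets $\cS^nB'$ decrease to $E'$, and therefore $\capa E'\ge b$. Since $\cS E'=E'$, every limit point of $\capa E'$ is a positive fixed point of $\Phi$.
\end{proof}

From now on $P$ and $Q_i$ are formed from $F=E'$. Choose $\widetilde P\in C_0^\infty(\R^k)$, equal to $1$ on an open set $\mathcal O$ with $E'\subset\mathcal O\subset\{|x'|<3R\}$. We take it so close to $P$ that the corresponding functions $\widetilde Q_i$ satisfy $\sum\|\widetilde Q_i-Q_i\|_{H^\ell}^2\le1/N$. We then fix $M_N$ so large that
\begin{equation}\label{slope}
K_N\cap\{t\ge-\rho^{-2}\}\subset\mathcal O\times\R .
\end{equation}

\medskip
\noindent{\bf Proof of Theorem \ref{homog}.}
Let $\theta$ be a smooth function with $0\le\theta\le1$, $\theta=1$ on $(-\infty,-1]$ and $\theta=0$ on $[1,\infty)$. Fix $\delta>0$ and put
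$$\theta_i^\pm(t)=\theta\Big(\frac{t-h_i}\delta\mp2\Big),\qquad Q^+=\sum_i\widetilde Q_i\,\theta_i^+,\qquad Q^-=\sum_iQ_i\,\theta_i^- .$$
Let $N$ be large. By (\ref{selfsim}) and (\ref{slope}), in any fixed bounded set $Q^+=1$ near $K_N$. Also, $K_N$ contains $(z_i+\rho E')\times(-\infty,h_i-\delta]$, and hence the support of $\sigma_i\otimes\theta_i^-$.

By (\ref{Qnorm}), $Q^\pm\to0$ weakly in $H^\ell_{\rm loc}$. For the same reason, all derivatives of $Q^\pm$ of order at most $\ell$ tend to zero in $L^2_{\rm loc}$, except the horizontal ones of order $\ell$. Since $\theta_i^+-\theta_i^-$ is supported in an interval of length $6\delta$,
$$\limsup_{N\to\infty}\|\nabla^\ell(Q^+-Q^-)\|_{L^2(O)}\le C\sqrt\delta .$$

To prove (1), let $\varphi\in C_0^\infty(O)$. By (\ref{cacc}), $u_N\to u$ weakly in $H^\ell_{\rm loc}(O)$. We test the equation for $u_N$ with $\varphi(1-Q^+)$ and use (\ref{commute}) and (\ref{LQ}). This gives
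\begin{align*}
\cE(u_N,\varphi)&=\cE(\varphi u_N,Q^+)+o(1)\\
&=\int\nabla_{x'}^\ell(\varphi u_N)\cdot\nabla_{x'}^\ell Q^-\,dx+O(\sqrt\delta)+o(1)\\
&=-\int\varphi u_N\sum_i\nu_i(x')\theta_i^-(t)\,dx+O(\sqrt\delta)+o(1).
\end{align*}
The terms with $\sigma_i$ drop out because $\varphi u_N\in H_0^\ell(O\setminus K_N)$. By (\ref{points}) and Lemma \ref{caplimit}, the last sum converges weak-$*$ in $L^\infty$ to
$$\int W(x',h)\,\theta\Big(\frac{t-h}\delta+2\Big)\,dh=V(x',t)+O(\delta).$$
Letting $N\to\infty$ and then $\delta\to0$, we obtain (1).

For (2), take $\delta=1$ and $g_N=(1-Q^+)f_N$, where $f_N\in C_0^\infty(\R^d)$ and $f_N\to U$ in $C^\ell(\overline Z)$. Then $g_N=0$ near $K_N\cap\overline Z$, so $u_N\in\cN(Z,K_N)$. Moreover, $g_N\to U$ weakly in $H^\ell(Z)$, and $u_N-g_N$ is bounded in $H_0^\ell(Z)$. If $u$ is a weak limit point of $u_N$, then $u-U\in H_0^\ell(Z)$, and $(\cL+V)(u-U)=0$ by (1). As $V\ge0$, we conclude that $u=U$.
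\qed

\section{Construction of the domain, part II}

We keep the notation of Section 3. We now fix one large $N$ and follow a solution in $\Omega_N$ through all scales. For a domain $\Omega$, write $\Omega(s)=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)<s\}$.

\begin{thm}\label{growth}
Let $q>2$ and suppose that
\begin{equation}\label{gain}
\int_{\R^d}|U|^qW\,dx>c_0 .
\end{equation}
Then there exist $N$, $\Lambda>1$ and $g\in C_0^\infty(\R^d)$ such that the variational solution $u$ in $\Omega=\Omega_N$ with data $g$ satisfies
\begin{equation}\label{lower}
\int_{\Omega(C\rho^n)}|\nabla^ju|^p\,dx\ge c\Big\{\rho^{d-jp}\big(\Lambda\rho^{-\beta}\big)^{p/q}\Big\}^n
\end{equation}
for $0\le j\le\ell$, $2\le p\le q$ and $n\ge1$. The positive constants $c$ and $C$ do not depend on $n$.
\end{thm}

Fix $\Lambda$ with $1<\Lambda<c_0^{-1}\int|U|^qW$. By interior estimates, we may fix $0<\eta<\frac12\|U\|_{L^2(Z)}$ so small that
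\begin{equation}\label{eta}
\frac1{c_0}\int\big(|u|^q-\eta^q\big)W\,dx>\Lambda
\end{equation}
whenever $\cL u+Vu=0$ in $Z$ and $\|u-U\|_{L^2(Z)}\le\eta$. For $A\ne0$, we say that $u$ has \emph{amplitude} $A$ if
$$u\in\cN(Z,K_N)\quad\text{ and }\quad\|u-AU\|_{L^2(Z)}\le\eta|A| .$$

\begin{lemma}\label{step}
The following holds for all large $N$. If $u$ has amplitude $1$, then there are a set $I$ of indices and numbers $A_i\ne0$, $i\in I$, such that $u\circ S_i$ has amplitude $A_i$ and
$$\rho^\beta\sum_{i\in I}|A_i|^q\ge\Lambda .$$
\end{lemma}

We derive the theorem from this lemma before proving the lemma.

\medskip
\noindent{\bf Proof of Theorem \ref{growth}.}
Fix a large $N$ and let $g=g_N$. By part (2) of Theorem \ref{homog}, $u$ has amplitude $1$. Apply Lemma \ref{step} $n$ times. We obtain a family of words $\omega=(i_1,\dots,i_n)$ and numbers $A_\omega$ such that $u\circ S_\omega$ has amplitude $A_\omega$, where $S_\omega=S_{i_1}\circ\dots\circ S_{i_n}$, and
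$$\sum_\omega|A_\omega|^q\ge(\Lambda\rho^{-\beta})^n .$$
The function $u\circ S_\omega$ vanishes on $K_N\cap Z$, which has nonempty interior. By Poincar\'e's inequality and the choice of $\eta$,
$$\|\nabla^j(u\circ S_\omega)\|_{L^p(Z)}\ge c\|u\circ S_\omega\|_{L^2(Z)}\ge c|A_\omega| .$$
The sets $S_\omega(Z)$ are disjoint subsets of $Z$. Each of them meets $K_N$ and has diameter less than $C\rho^n$. So the left side of (\ref{lower}) is at least $c\rho^{n(d-jp)}\sum|A_\omega|^p$. It remains to note that $\sum|A_\omega|^p\ge\big(\sum|A_\omega|^q\big)^{p/q}$.
\qed

\medskip
\noindent{\bf Proof of Lemma \ref{step}.}
Suppose that the assertion fails for functions $u_N$, along a sequence $N\to\infty$. By (\ref{cacc}), we may assume that $u_N\to u$ weakly in $L^2(Z)$ and strongly in $H^1_{\rm loc}(Z)$. By Theorem \ref{homog}, $\cL u+Vu=0$. So $u$ is continuous and satisfies (\ref{eta}).

The balls $B(a_i,r)$ have disjoint projections to $\R^k$, and $Nr^k$ is constant. Hence
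\begin{align*}
\frac1N\sum_i[u_N-u]_{B(a_i,r)}^2&\le C\int_{|x'|<2R}\sup_{|t|<2R}|u_N-u|^2\,dx'\\
&\le C\|u_N-u\|_{H^1(\frac12Z)}^2\to0 .
\end{align*}
It follows that there are sets $I_N$, containing all but $o(N)$ of the indices, such that
\begin{equation}\label{good}
\max_{i\in I_N}\,[u_N-u(a_i)]_{B(a_i,r)}\to0 .
\end{equation}
By (\ref{points}), (\ref{selfsim}) and (\ref{slope}), $K_N$ coincides with $S_i(K_N)$ in $B(a_i,r)$. Therefore $u_N\circ S_i\in\cN(B(0,r/\rho),K_N)$. We claim that
\begin{equation}\label{claim}
\max_{i\in I_N}\|u_N\circ S_i-u(a_i)U\|_{L^2(Z)}\to0 .
\end{equation}

To see this, take any $i_N\in I_N$ and put $v_N=u_N\circ S_{i_N}$. After passing to a subsequence, $u(a_{i_N})\to A$. By (\ref{good}), $[v_N-A]_{B(0,r/\rho)}\to0$. By (\ref{slope}), $K_N\cap B(0,r/\rho)\subset\{|x'|\le3R\}$. We may thus apply Lemma \ref{thin} at any fixed $y=(0,t_0)$, with $S=r/(2\rho)\to\infty$. In particular, $v_N$ is bounded in $L^2$ on every ball. By (\ref{cacc}), a subsequence converges in $L^2_{\rm loc}(\R^d)$ to a function $v$, and
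\begin{equation}\label{decay}
[v-A]_{B((0,t_0),s)}\le C|A|s^{-\tau}\quad\text{ for all }t_0\in\R,\ s\ge1 .
\end{equation}
By Theorem \ref{homog}, $\cL v+Vv=0$ in $\R^d$. Interior estimates and (\ref{decay}) show that $v$ is bounded and that $v\to A$ as $|x'|\to\infty$. Hence $v+\Gamma_d*(Vv)$ is a bounded polyharmonic function which tends to $A$ as $|x'|\to\infty$. It must equal $A$. By the uniqueness in Lemma \ref{resolvent}, $v=AU$. This proves (\ref{claim}).

Now let $A_i=u(a_i)$ and $I=\{i\in I_N:|A_i|\ge\eta\}$. By (\ref{claim}), for large $N$ the function $u_N\circ S_i$ has amplitude $A_i$ for every $i\in I$. By (\ref{points}) and (\ref{eta}),
$$\liminf_{N\to\infty}\rho^\beta\sum_{i\in I}|A_i|^q\ge\frac1{c_0}\int\big(|u|^q-\eta^q\big)W\,dx>\Lambda .$$
This contradicts the choice of $u_N$.
\qed

\section{Proof of Theorem \ref{criterion}}

Suppose that $J_q(W)>0$, and let $W^T(x)=T^{-1}W(x',t/T)$. Replacing $W$ by $W^T$ changes $V$ to $V(x',t/T)$ and leaves $V_0$ unchanged. By part (2) of Lemma \ref{resolvent},
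$$\int|U^T|^qW^T\,dx\to\int|U_t(x')|^qW\,dx>c(V_0)\quad\text{ as }T\to\infty .$$
So (\ref{gain}) holds for $W^T$ when $T$ is large. Let $\Omega$, $g$ and $u$ be given by Theorem \ref{growth}.

First let $q=2+\frac1\ell$ and $j=\ell$. At $p=q$ the expression in braces in (\ref{lower}) equals $\Lambda$, so it exceeds $1$ for some $p\in(2,q)$. Then $u\notin W^{\ell,p}(\Omega)$, and $u-g$ has the properties stated in Theorem \ref{sobolev}.

Next let $q=p_\ell$ and $j=\ell-1$. At $p=q$ the expression in braces equals $\rho\Lambda$. So there are $p\in(2,p_\ell)$, $\sigma>0$ and a sequence of numbers $s\to0$ for which
\begin{equation}\label{layer}
\int_{\Omega(s)}|\nabla^{\ell-1}u|^p\,dx\ge c\,s^{1-\sigma}.
\end{equation}
The left side is at most $Cs\|(\nabla^{\ell-1}u)^*\|_p^p$. Hence $(\nabla^{\ell-1}u)^*\notin L^p(\partial\Omega)$.

We now use the unique solvability of the $L^2$ Dirichlet and regularity problems in $\Omega$ \cite{V,PV2}. The solution of the $L^2$ regularity problem with data $g$ belongs to $g+H_0^\ell(\Omega)$, so it is $u$. Any solution of (\ref{DP}) in the class of the $L^p$ Dirichlet problem also solves the $L^2$ Dirichlet problem, so it too would equal $u$. This proves part (1) of Theorem \ref{main}.

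Suppose finally that the $L^{p'}$ regularity problem is uniquely solvable. Let $h\in C_0^\infty(\Omega(s))$ with $\|h\|_{L^{p'}(\Omega)}=1$, let $|\gamma|=\ell-1$, and put $w=\Gamma_d*D^\gamma h$. Then $|\nabla^\ell w|\le C|x|^{1-d}*|h|$, and in particular
$$\|\nabla^\ell w\|_{L^1(\Omega)}\le C\|h\|_{L^1(\Omega)}\le Cs^{1/p}.$$
For $P\in\partial\Omega$ and $0<\ep<1/p$, H\"older's inequality gives
$$|\nabla^\ell w(P)|\le C\Big(\int_{\Omega(s)}\frac{dy}{|P-y|^{d-1+\ep p}}\Big)^{1/p}\Big(\int_\Omega\frac{|h(y)|^{p'}\,dy}{|P-y|^{d-1-\ep p'}}\Big)^{1/p'}.$$
The first factor is at most $Cs^{1/p-\ep}$. Integrating over $\partial\Omega$, we get $\|\nabla^\ell w\|_{p'}\le Cs^{1/p-\ep}$.

Let $v$ solve the $L^2$ regularity problem with data $w$. Since $p'<2$, $v$ is also the solution of the $L^{p'}$ regularity problem, and so $\|\nabla^\ell v\|_{L^1(\Omega)}\le Cs^{1/p-\ep}$. The function $G=w-v$ lies in $H_0^\ell(\Omega)$ and satisfies $\cL G=D^\gamma h$. Since $\int_\Omega\nabla^\ell G\cdot\nabla^\ell u=0$,
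\begin{align*}
\Big|\int_\Omega h\,D^\gamma(u-g)\Big|&=\Big|\int_\Omega\nabla^\ell G\cdot\nabla^\ell(u-g)\Big|\\
&=\Big|\int_\Omega\nabla^\ell G\cdot\nabla^\ell g\Big|\le Cs^{1/p-\ep}.
\end{align*}
By duality, the left side of (\ref{layer}) is at most $Cs^{1-\ep p}$. This is a contradiction when $\ep p<\sigma$, and part (2) of Theorem \ref{main} follows.
\qed

\section{Construction of the density, part I}

Here we reduce Theorem \ref{existence} to a statement about finite matrices.

Let $\cK$ be a positive definite $m\times m$ matrix, and let $b\in\R^m$. Write $\cK=LL^{T}$, where $L$ is lower triangular with positive diagonal. We associate with the pair $(\cK,b)$ the quantities
\begin{equation}\label{eA}
e=L^{-1}b,\qquad A_i=L_{ii}e_i,\qquad\mathcal I(\cK,b)=\sum_ie_i^2\big(\log|A_i|-1\big),
\end{equation}
where terms with $e_i=0$ are zero. In Gaussian elimination, $L_{ii}^2$ is the $i$-th pivot, and $A_i$ is the $i$-th entry of the right-hand side after $i-1$ steps. The function $\mathcal I$ is continuous, and its sign does not change when $\cK$ is multiplied by a positive constant. Let $\mathbf 1=(1,\dots,1)$.

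\begin{lemma}\label{matrix}
Let $\alpha>1$. There exist $n$, $m$ and points $(y_i,r_i)\in\R^n\times(0,\infty)$, $1\le i\le m$, such that the matrix
\begin{equation}\label{kernel}
\cK_{ij}=\big(|y_i-y_j|^2+r_i^2+r_j^2\big)^{-\alpha}
\end{equation}
is positive definite and $\mathcal I(\cK,\mathbf 1)>0$.
\end{lemma}

This lemma is proved in Section 7. We assume it for now.

\medskip
\noindent{\bf Proof of Theorem \ref{existence}.}
We first treat $d=2\ell+4$, that is, $\beta=3$. Take the points of Lemma \ref{matrix} with $\alpha=3/2$; they do not depend on $\ell$. For $k>n+4$, let $\mu_i$ be the uniform probability measure on the sphere
$$\Sigma_i=\{(y_i,w)\in\R^n\times\R^{k-n}:\ |w|=r_i\}.$$
The potential $\Gamma_k*\mu_j$ is bounded and uniformly continuous. On $\Sigma_i$ it has the constant value
$$\cK^{(k)}_{ij}=c_k\int_{-1}^1\big(|y_i-y_j|^2+r_i^2+r_j^2-2r_ir_js\big)^{-3/2}\,d\lambda_k(s),$$
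where $\lambda_k$ is the probability measure proportional to $(1-s^2)^{(k-n-3)/2}ds$. The integrand is at most $C(1-s)^{-3/2}$, and so $c_k^{-1}\cK^{(k)}\to\cK$ as $k\to\infty$. Hence there is $\ell_0$ such that, for $\ell\ge\ell_0$ and $k=2\ell+3$, the matrix $\cK^{(k)}$ is positive definite and $\mathcal I(\cK^{(k)},\mathbf 1)>0$.

Fix such an $\ell$, and let $L$, $e$, $A$ refer to $(\cK^{(k)},\mathbf 1)$. Since $|A_i|^{q-2}\ge1+(q-2)\log|A_i|$,
\begin{equation}\label{moment}
\frac1{q-1}\sum_ie_i^2|A_i|^{q-2}>|e|^2 .
\end{equation}
For $b\in[0,\infty)^m$, let $X(b)\in\R^m$ solve $X_i+\sum_j\cK^{(k)}_{ij}b_jX_j=1$. Put
$$b(i,s)=(B,\dots,B,s,0,\dots,0),$$
with $s$ in the $i$-th place. Elimination shows that $X_i(b(i,s))\to A_i/(1+sL_{ii}^2)$ as $B\to\infty$. Also,
$$\int_0^\infty\frac{|A_i|^q\,ds}{(1+sL_{ii}^2)^q}=\frac{e_i^2|A_i|^{q-2}}{q-1}.$$
By Fatou's lemma and (\ref{moment}), we may fix $B$ so large that
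\begin{equation}\label{discrete}
\sum_i\int_0^B|X_i(b(i,s))|^q\,ds>|e|^2\ge\sum_iBX_i(b(m,B)).
\end{equation}
The second inequality holds because its right side equals $\mathbf 1^T(\cK^{(k)}+B^{-1}I)^{-1}\mathbf 1$.

Let $\mu_i^\delta\ge0$ be a mollification of $\mu_i$ at scale $\delta$. Define $W(x',t)=\mu_i^\delta(x')$ for $-iB<t\le-(i-1)B$, $1\le i\le m$, and $W=0$ for all other $t$. If $t=-(i-1)B-s$ with $0<s\le B$, then $V(\cdot,t)=\sum_jb_j\mu_j^\delta$, where $b=b(i,s)$. Fix such a $t$ and put
$$\widetilde U=1-\sum_jb_jX_j(b)\,\Gamma_k*\mu_j^\delta .$$
As $\delta\to0$, $\widetilde U=X_j(b)+o(1)$ on the support of $\mu_j^\delta$. Hence $\widetilde U$ satisfies (\ref{slice}) up to an error which tends to zero uniformly.

The operator $f\mapsto\Gamma_k*(V(\cdot,t)f)$ is nonnegative on $L^2(V(\cdot,t)dx')$. So the norm of $U_t-\widetilde U$ in this space tends to zero, and $\int U_t\,\mu_j^\delta\to X_j(b)$ for $j\le i$. By Jensen's inequality and Fatou's lemma, $\liminf_{\delta\to0}\int|U_t|^qW$ is at least the left side of (\ref{discrete}). By (\ref{charge}), $c(V_0)$ tends to the right side of (\ref{discrete}). Thus $J_q(W)>0$ for small $\delta$.

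It remains to pass from dimension $d$ to $d+1$, with $\ell$ fixed. Suppose that $J_q(W)>0$ on $\R^d$. Let $\chi:\R\to[0,1]$ be Lipschitz with compact support, and consider the density
$$W_T(x',y,t)=\chi(y/T)\,W(x',t)\quad\text{ on }\R^{k+1}\times\R .$$
For each fixed $t$, apply part (2) of Lemma \ref{resolvent} with $y$ as the last variable. Together with (\ref{charge}), this gives
$$\lim_{T\to\infty}\frac1TJ_q(W_T)=\int_{-\infty}^\infty J_q\big(\chi(y)W\big)\,dy .$$
The numbers $J_q(\lambda W)$, $0\le\lambda\le1$, are bounded. So the limit is positive if $\chi=1$ on $[-a,a]$, $\chi=0$ outside $[-a-1,a+1]$, and $a$ is large. The theorem follows by induction on $d$.
\qed

\section{Construction of the density, part II}

We now prove Lemma \ref{matrix}. The notation of this section is independent of Sections 2--5. The points will depend on a large integer $N$, and all constants will be independent of $N$.

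For $h>0$, let
$$w_j=(\cosh hj)^{-\alpha-1},\qquad f(\theta)=\sum_{j\in\mathbb Z}w_je^{-ij\theta},\qquad g=f'/f .$$

\begin{lemma}\label{speed}
The function $f$ is smooth and positive. If $\alpha>1$, one can choose $h>0$ and $\xi_0>0$ so that
$$v:=\frac h{4\pi^2}\int_{-\pi}^\pi\big\{g(\theta-\xi_0)-g(\theta+\xi_0)\big\}f(\theta)\,d\theta>\frac1{2\alpha}.$$
\end{lemma}

\begin{proof}
In terms of Euler's gamma function,
\begin{equation}\label{euler}
\int_{-\infty}^\infty\frac{e^{-it\xi}\,dt}{(\cosh t)^a}=\frac{2^{a-1}}{\Gamma(a)}\Big|\Gamma\Big(\frac{a+i\xi}2\Big)\Big|^2>0\quad\text{ for }a>0 .
\end{equation}
Let $H(\xi)$ be this function for $a=\alpha+1$. Then $\int H=2\pi$. By Stirling's formula, $H'/H$ is bounded and tends to $\mp\pi/2$ as $\xi\to\pm\infty$.

Poisson summation gives $hf(h\xi)=\sum_{l\in\mathbb Z}H(\xi+2\pi l/h)$. So $f>0$, and $hg(h\xi)\to(H'/H)(\xi)$ boundedly as $h\to0$. If $\xi_0=h\zeta$, the same formula yields
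$$v=\frac1{4\pi^2}\int_{-\infty}^\infty\big\{hg(h\xi-h\zeta)-hg(h\xi+h\zeta)\big\}H(\xi)\,d\xi .$$
Let $h\to0$ and then $\zeta\to\infty$. By dominated convergence, $v\to\frac12$, and $\frac12>\frac1{2\alpha}$.
\end{proof}

Fix such $h$ and $\xi_0$, and fix $0<\delta<\frac14$ with
\begin{equation}\label{delta}
\alpha v>\tfrac12+2\delta .
\end{equation}
Let $\chi$ be smooth, with $\chi=0$ on $(-\infty,2]$ and $\chi=1$ on $[3,\infty)$. Let $\Xi$ be the smooth, odd, $2\pi$-periodic function with
$$\Xi(\eta)=\xi_0\big\{\chi(N\eta)-\chi(\eta)\big\}\quad\text{ for }0\le\eta\le\pi .$$
Thus $\Xi=0$ for $|\eta|\le2/N$, and $\Xi=\pm\xi_0$ for $3/N\le\pm\eta\le2$.

Consider the real Hilbert space of functions $\omega\in L^2\big((-\pi,\pi),\frac{d\eta}{2\pi}\big)$ with $\omega(-\eta)=\overline{\omega(\eta)}$. It contains the unit vectors
$$\omega_z(\eta)=e^{i(s\eta-j\Xi(\eta))},\quad z=(j,s)\in\mathbb Z^2,\qquad\text{and}\qquad\nu(\eta)=\sqrt N\,\nu_0(N\eta).$$
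Here $\nu_0\in C_0^\infty(-1,1)$ is a fixed real even function with $\int\nu_0^2=2\pi$. We may write $\omega_z\cdot\omega_{z'}=\kappa(z-z')$. Since $\Xi=0$ on the support of $\nu$, the number $\omega_{(j,s)}\cdot\nu=n_s$ does not depend on $j$. By Parseval's identity and the definition of $\nu$,
\begin{equation}\label{parseval}
\sum_s\kappa(j,s)^2=1,\qquad\sum_sn_s^2=1,\qquad|n_s|\le CN^{-1/2}.
\end{equation}

Order $\mathbb Z^2$ first by $s$ and then by $j$. Let
$$B=\{(j,s):\ |j|\le N^\delta,\ |s|\le N^{1+\delta}\}.$$
For $z=(j,s)$ and $z'=(j',s')$ in $B$, put
$$T^0(z,z')=w_{j-j'}\,\kappa(z-z'),\qquad b^0(z)=w_jn_s .$$
The vector $b^0$ decays exponentially in $j$. The next lemma shows that elimination moves its mass to $h|j|\ge v\log N-C$, on average.

\begin{lemma}\label{drift}
The eigenvalues of $T^0$ lie between $\min f$ and $\max f$. If $e^0$ is the vector $e$ of (\ref{eA}) for the pair $(T^0,b^0)$, then
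$$|e^0|^2=1+O(N^{-1}),\qquad\sum_{z\in B}h|j|\,(e^0_z)^2\ge v\log N-C .$$
\end{lemma}

\begin{proof}
For a sequence $a$ on $\mathbb Z^2$, write $\widehat a(\theta,\eta)=\sum a(j,s)e^{-i(j\theta+s\eta)}$. Extend $T^0$ and $b^0$ to $\mathbb Z^2$ by the same formulas. Then $T^0$ is the convolution operator with symbol $f(\theta+\Xi(\eta))$, which proves the first assertion. Also, $\widehat{b^0}=f(\theta)\nu(\eta)$.

We first factor the infinite matrix. Let $\log f(\theta+\Xi(\eta))=\widehat F$; the sequence $F$ is real and even. For $b\ge1$, the $L^1$ norm of $\partial_\theta^a\partial_\eta^b\widehat F$ is at most $C_{a,b}N^{b-1}$. Hence, for every $a$,
\begin{equation}\label{coeff}
|F(j,s)|\le C_a(1+|j|)^{-a}(1+|s|)^{-1}(1+|s|/N)^{-a}.
\end{equation}
Define
$$\Psi=\tfrac12F(0)+\sum_{(j,s)>0}F(j,s)e^{-i(j\theta+s\eta)} .$$
Then $2\operatorname{Re}\Psi=\widehat F$ is bounded. By (\ref{coeff}),
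\begin{equation}\label{Psi}
|\partial_\theta^a\partial_\eta^b\Psi|\le C_{a,b}N^b\log N .
\end{equation}
Let $l^\pm$ be the real sequences with $\widehat{l^\pm}=\exp(\pm\Psi)$. They are supported in the semigroup $\{z\ge0\}$, and $l^+(0)>0$. Put $u=l^-*b^0$. Since $\Xi=0$ on the support of $\nu$,
$$\widehat u=f(\theta)^{1/2}\,\nu(\eta)\exp(-i\operatorname{Im}\Psi).$$
In particular $\sum u(z)^2=w_0=1$, and
\begin{equation}\label{mean}
\sum_zj\,u(z)^2=\frac1{4\pi^2}\iint f(\theta)\,\nu(\eta)^2\,\partial_\theta\operatorname{Im}\Psi\,d\theta\,d\eta .
\end{equation}

The terms with $s=0$ contribute $O(1)$ to $\partial_\theta\operatorname{Im}\Psi$. The remaining terms give $-\frac12$ times the conjugate function of $g(\theta+\Xi(\eta))$ in the variable $\eta$. So, for $|\eta|\le1/N$,
\begin{align*}
\partial_\theta\operatorname{Im}\Psi&=\frac1{4\pi}\int_{-\pi}^\pi\big\{g(\theta+\Xi(\eta'))-g(\theta)\big\}\cot\frac{\eta'-\eta}2\,d\eta'+O(1)\\
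&=\frac{\log N}{2\pi}\big\{g(\theta+\xi_0)-g(\theta-\xi_0)\big\}+O(1).
\end{align*}
Inserting this in (\ref{mean}), we obtain
\begin{equation}\label{shift}
\sum_zhj\,u(z)^2=-v\log N+O(1).
\end{equation}

We now pass to the finite matrix. Let $B_0$ be the box defined like $B$, with half the side lengths. By (\ref{Psi}), for $a=l^-$ or $a=u$ and for every integer $M\ge1$,
$$\sum_z\big(|j|+|s|/N\big)^{2M}a(z)^2\le C_M(\log N)^{2M}.$$
Thus the norms of $l^-$ and of $(1+|j|)u$ in $\ell^2(\mathbb Z^2\setminus B_0)$ are $O(N^{-\infty})$, that is, $O(N^{-M})$ for every $M$.

Let $X_z=l^+(z-\cdot)\in\ell^2(\mathbb Z^2)$. Then $X_z\cdot X_{z'}=T^0(z,z')$ and $X_z\cdot u=b^0(z)$. Therefore $e_z^0=E_z\cdot u$, where $\{E_z\}_{z\in B}$ is the Gram--Schmidt orthonormalization of $\{X_z\}_{z\in B}$.

The coordinate vector $\delta_z$ is orthogonal to $X_{z'}$ for $z'<z$, and $\delta_z\cdot X_z>0$. So $E_z$ is the normalized projection of $\delta_z$ to the span of $\{X_{z'}:z'\in B,\ z'\le z\}$. On the other hand,
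$$\delta_z=\sum_{z'\le z}l^-(z-z')X_{z'} .$$
If $z\in B_0$ and $z'\notin B$, then $z-z'\notin B_0$. Hence $|E_z-\delta_z|=O(N^{-\infty})$ and $e_z^0=u(z)+O(N^{-\infty})$, uniformly for $z\in B_0$. Together with (\ref{shift}) and Bessel's inequality $|e^0|\le1$, this proves the lemma.
\end{proof}

\noindent{\bf Proof of Lemma \ref{matrix}.}
Let $\ep=N^{-\delta}$. Given $t\in\R$ and a vector $\omega$ with $|\omega|\le1$, put
$$Y=\cosh t-\ep\,\omega\cdot\nu,\qquad y=\frac{(\sinh t,\ \ep\omega^\perp)}Y,\qquad r=\frac{\sqrt{1-\ep^2|\omega|^2}}Y,$$
where $\omega^\perp=\omega-(\omega\cdot\nu)\nu$. Then $|y|^2+r^2=(\cosh t+\ep\,\omega\cdot\nu)/Y$. For two such points it follows that
\begin{equation}\label{lorentz}
|y-\widetilde y|^2+r^2+\widetilde r^{\,2}=\frac{2\big\{\cosh(t-\widetilde t\,)-\ep^2\,\omega\cdot\widetilde\omega\big\}}{Y\widetilde Y}.
\end{equation}
We list the following pairs $(t,\omega)$:
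\begin{enumerate}
\item first the pairs $(hj,0)$ with $|j|\le N^\delta$, starting with $j=0$;
\item then the pairs $(hj,\omega_z)$ with $z=(j,s)\in B$, in the order of $B$.
\end{enumerate}
The corresponding points $y$ span a space of finite dimension $n$.

By (\ref{lorentz}), the matrix (\ref{kernel}) has entries $2^{-\alpha}Y^\alpha\widetilde Y^\alpha\mathcal H$, where
\begin{align*}
\mathcal H&=\big\{\cosh(t-\widetilde t\,)-\ep^2\,\omega\cdot\widetilde\omega\big\}^{-\alpha}\\
&=\sum_{a=0}^\infty\binom{\alpha+a-1}a\frac{\ep^{2a}(\omega\cdot\widetilde\omega)^a}{\cosh^{\alpha+a}(t-\widetilde t\,)} .
\end{align*}
So the pairs $(2^\alpha\cK,\mathbf 1)$ and $(\mathcal H,Y^{-\alpha})$ have the same vector $e$. The numbers $A$ of the former are $Y^\alpha$ times those of the latter.

We carry out the elimination for $(\mathcal H,Y^{-\alpha})$. The block of $\mathcal H$ belonging to the first group is positive definite, by (\ref{euler}). On this group $Y^{-\alpha}=(\cosh hj)^{-\alpha}$, which is the first column of the block. Thus $e=A=1$ at the first point, and $e=0$ at the other points of the group.

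The rows of $(hj,\omega_z)$ and of $(hj,0)$ agree on the first group. Eliminating that group therefore removes the term $a=0$ from $\mathcal H$, and subtracts $(\cosh hj)^{-\alpha}$ from the right-hand side. What remains is a pair $(\alpha\ep^2T^1,\alpha\ep\,b^1)$, indexed by $B$. Using (\ref{parseval}), Schur's test for the terms $a\ge2$, and Taylor's formula, we find that
\begin{equation}\label{pert}
\|T^1-T^0\|\le C\ep^2,\qquad|b^1-b^0|\le CN^{-1/2}.
\end{equation}
In particular, for large $N$ the eigenvalues of $T^1$ are bounded below by a positive constant. Hence $\cK$ is positive definite, and the pivots of $T^1$ are bounded below.

Let $e^\lambda$, $0\le\lambda\le1$, be the vector $e$ for the pair
$$(T^\lambda,b^\lambda)=(1-\lambda)(T^0,b^0)+\lambda(T^1,b^1).$$
Differentiate $T^\lambda=LL^T$ in $\lambda$. We see that $L^{-1}\dot L$ is the lower triangular part of $L^{-1}(T^1-T^0)L^{-T}$, with the diagonal halved. On $m\times m$ matrices with the operator norm, triangular truncation has norm at most $C\log(m+1)$ \cite{KP}. Since $\dot e=-L^{-1}\dot Le+L^{-1}(b^1-b^0)$, (\ref{pert}) gives
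$$|e^1-e^0|\le CN^{-2\delta}\log N .$$
As $|j|\le N^\delta$ on $B$, Lemma \ref{drift} implies that
\begin{equation}\label{final}
|e^1|^2=1+O(N^{-\delta}),\qquad\sum_{z\in B}h|j|\,(e^1_z)^2\ge v\log N-C .
\end{equation}

We return to the pair $(2^\alpha\cK,\mathbf 1)$. At the point of the second group with index $z$, we have $Y\ge\frac14\exp(h|j|)$, and therefore
$$e_z=\sqrt\alpha\,e_z^1,\qquad|A_z|\ge c\,\ep\exp(\alpha h|j|)\,|e_z^1| .$$
The set $B$ has at most $CN^{1+2\delta}$ elements. By Jensen's inequality and (\ref{final}),
$$\sum_{z\in B}(e_z^1)^2\log|e_z^1|\ge-\big(\tfrac12+\delta\big)\log N-C .$$
Combining these estimates with (\ref{final}), we conclude that
\begin{align*}
\mathcal I(2^\alpha\cK,\mathbf 1)&=-1+\alpha\sum_{z\in B}(e_z^1)^2\big(\log|A_z|-1\big)\\
&\ge\alpha\big(\alpha v-\tfrac12-2\delta\big)\log N-C .
\end{align*}
By (\ref{delta}), this is positive for large $N$. Lemma \ref{matrix} is proved, and with it Theorems \ref{existence}, \ref{main} and \ref{sobolev}.
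\qed

\end{document}
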